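\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\BESQ}{\mathtt{BESQ}}

\title[A short proof for interval partition diffusions]{Diffusions on a space of interval partitions:\\ a short proof of continuity and the Markov property}
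\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forman, Pal, Rizzolo and Winkel attach a continuous excursion to each jump of a spectrally positive stable process and read off an interval partition at each level. They prove that this partition varies continuously with the level. For the excursions of a self-similar diffusion, they obtain a self-similar Hunt process that can start from any partition with diversity. We give short proofs of both theorems. One exponential martingale estimate for the number of large blocks replaces the uniform local time approximation and the H\"older estimates on which the original proof rests. It yields continuity under a moment condition that is also necessary. The Markov property follows by cutting the stable process at finitely many stopping times, without using its excursion theory.
\end{abstract}

\maketitle

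\section{Introduction}\label{sec:intro}

The processes in this paper take their values among the following objects; see \cite[Chapter 4]{CSP} for background.

\begin{definition}\label{def:IP}
An \emph{interval partition} of $[0,M]$ is a collection $\beta$ of disjoint open subintervals of $[0,M]$, its \emph{blocks}, whose lengths $|U|$ add up to $\|\beta\|:=M$. For $\rho\in(0,1)$, let $\cI_\rho$ be the set of interval partitions for which the \emph{diversity}
\[
 \sD_\beta(t):=\Gamma(1-\rho)\lim_{h\downarrow0}h^\rho\,\#\{(a,b)\in\beta\colon b-a>h,\ b\le t\}
\]
exists and is finite for every $t\in[0,\|\beta\|]$. We write $\sD_\beta(U)$ for its value on a block $U$, and $\sD(\beta):=\sD_\beta(\|\beta\|)$.
\end{definition}

The set $\cI_\rho$ carries a metric $d_\rho$ that compares both block lengths and diversities; see Section \ref{sec:space}. Forman, Pal, Rizzolo and Winkel \cite{FPRW} constructed diffusions in this space from marked L\'evy processes. Our purpose is to give short proofs of their two main theorems. We first recall their construction and terminology.

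A \emph{spindle} is a function $f\colon\RR\to[0,\infty)$ that is continuous on $[0,\infty)$, positive on $(0,\zeta(f))$ and zero outside $[0,\zeta(f))$, for some \emph{lifetime} $\zeta(f)\in(0,\infty)$. Its \emph{amplitude} is $A(f):=\sup f$. Fix $\alpha\in(0,1)$ and $q>\alpha$, and put $\rho:=\alpha/q$. Given $c_\nu>0$ and a random spindle $\ff$ with $\ff(0)=0$ and $\zeta(\ff)=1$, let
\begin{equation}\label{eq:nu}
 \nu:=c_\nu\int_0^\infty\bP\big(z^q\ff(\cdot/z)\in\cdot\,\big)\,z^{-\alpha-2}\,dz .
\end{equation}
Let $\bN$ be a Poisson random measure with intensity $\Leb\otimes\nu$ and atoms $(t,f_t)$, $t>0$. The compensated sum of lifetimes
\begin{equation}\label{eq:xi}
 \xi(t):=\lim_{z\downarrow0}\Big(\sum_{s\le t}\zeta(f_s)\one\{\zeta(f_s)>z\}-\frac{c_\nu}{\alpha}z^{-\alpha}t\Big)
\end{equation}
is a spectrally positive stable process of index $1+\alpha$. It serves as a \emph{scaffolding}: each spindle stands upright in its own jump, and a horizontal line meets some of the spindles, from left to right.

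\begin{definition}\label{def:skewer}
The \emph{profile} of a spindle $f_t$ on a scaffolding $X$ is $g_t(y):=f_t(y-X(t-))$. For a family of profiles $(g_j)_{j\in J}$ indexed by a countable totally ordered set, the \emph{skewer} at level $y$ is
\[
 \Big\{\Big(\sum_{i<j}g_i(y),\ \sum_{i\le j}g_i(y)\Big)\colon j\in J,\ g_j(y)>0\Big\}.
\]
The \emph{skewer process} is the skewer as a function of $y\ge0$.
\end{definition}

\begin{theorem}[Continuity]\label{thm:cont}
Suppose that $\bE[A(\ff)^{(1+\alpha)/q}]<\infty$. Then almost surely, for every $T>0$, the skewer process of the spindles $(f_t,\,t\le T)$ on the scaffolding $\xi$ is a continuous path in $(\cI_{\alpha/q},d_{\alpha/q})$.
\end{theorem}

This contains \cite[Theorem 1.3]{FPRW}. That theorem assumes that a H\"older constant of $\ff$ has moments of all orders, and any such constant bounds $A(\ff)$. The condition above cannot be weakened; see Remark \ref{rem:sharp}.

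The Markov property requires Markovian spindles. For $c>0$, the \emph{block diffusion} is $cZ^q$, where $Z$ is a squared Bessel process of dimension $-2\alpha$ absorbed at $0$. Its excursion measure $\nu_{q,c}^{(-2\alpha)}$, recalled in Section \ref{sec:spindles}, has the form \eqref{eq:nu}.

\begin{definition}\label{def:evolution}
Let $\nu=\nu_{q,c}^{(-2\alpha)}$ and $T_x:=\inf\{t\ge0\colon\xi(t)=-x\}$. A \emph{descent from $x$} consists of the spindles of $\bN$ up to time $T_x$, on the scaffolding $x+\xi$.

A \emph{clade} of initial mass $a>0$ consists of a block diffusion $f_0$ started from $a$, independent of $\bN$ and placed at time $0$, followed by the descent from $\zeta(f_0)$. Thus its scaffolding is $X=\zeta(f_0)+\xi$, with $X(0-):=0$, and it ends at $T:=T_{\zeta(f_0)}$. We denote its law by $\bQ_a$.

For $\beta\in\cI_{\alpha/q}$, take independent clades with laws $\bQ_{|U|}$, $U\in\beta$, and order all their spindles first by $U$ and then by time. The resulting skewer process $(\beta^y,\,y\ge0)$ is the \emph{$\nu_{q,c}^{(-2\alpha)}$-IP-evolution} from $\beta$. We denote its law by $\PP_\beta$.
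\end{definition}

In \cite{FPRW} the clades are joined into one point measure before the skewer is taken. Appendix \ref{app} checks that this gives the same process.

\begin{theorem}[Markovianity]\label{thm:markov}
Let $\alpha\in(0,1)$, $q>\alpha$ and $c>0$. The $\nu_{q,c}^{(-2\alpha)}$-IP-evolution is a path-continuous Hunt process on $(\cI_{\alpha/q},d_{\alpha/q})$, and $\beta^0=\beta$ under $\PP_\beta$ for every $\beta\in\cI_{\alpha/q}$. It is self-similar: under $\PP_\beta$, the process $(\lambda^q\beta^{y/\lambda},\,y\ge0)$ has law $\PP_{\lambda^q\beta}$ for each $\lambda>0$.
\end{theorem}

This is \cite[Theorem 1.4]{FPRW}. The state space there is $\{\beta\in\cI_{\alpha/q}\colon\sum_{U\in\beta}|U|^{1/q}<\infty\}$, which is all of $\cI_{\alpha/q}$ by Lemma \ref{lem:power}.

\subsection{The original proof and later constructions}

The proof of continuity in \cite{FPRW} rests on two results of the same authors' earlier paper \cite{FPRW18}. Theorem 1 of \cite{FPRW18} identifies diversity with the local time of $\xi$ at all levels simultaneously, by adapting the excursion-theoretic method of Khoshnevisan \cite{Kho}. Proposition 6 of \cite{FPRW18} sorts the spindles into piles with summable H\"older constants. For the Markov property, \cite{FPRW} develops an It\^o theory of marked excursions of $\xi$, including disintegrations, time reversal and a filtration in the level. The property is then carried from stable initial states to single blocks, and from there to general states.

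The case $q=1$ has since been approached in other ways. The transition kernel is computed in \cite{FPRW21}. Forman, Rizzolo, Shi and Winkel \cite{FRSW} add immigration and obtain a Feller process in the Hausdorff topology, in which diversity is not continuous. In that topology, Rivera-Lopez and Rizzolo \cite{RR} construct the associated unit-mass process from its generator. Winkel \cite{Winkel} finds the evolutions in a Bessel process of dimension $1-\alpha$, and A\"id\'ekon, Shi and Wang \cite{ASW} find them in a pair of coupled squared Bessel flows. We know of no proof of Theorem \ref{thm:markov} in its full generality other than the original one.

\subsection{Structure of this paper}

Section \ref{sec:ingredients} states the results we quote and proves a deterministic criterion for continuity. The quoted results are classical facts about stable and squared Bessel processes, together with the description of the state space in \cite{Metrics}. No result of \cite{FPRW} or \cite{FPRW18} is used in the proofs. Theorem \ref{thm:cont} is proved in Section \ref{sec:cont}, and Theorem \ref{thm:markov} in Sections \ref{sec:clades} and \ref{sec:arbitrary}. We do not recover the H\"older exponents or the excursion decompositions that \cite{FPRW} obtains along the way.

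\subsection{Overview of the proofs}

All questions of continuity are reduced to the number of blocks longer than $h$ at level $y$. This number gives the diversity as $h\downarrow0$, and its integral in $h$ bounds the mass of the small blocks. No modulus of continuity for the spindles is therefore needed. As a function of scaffolding time, the number is a counting process whose compensator is a local average of local times. \emph{Proposition \ref{prop:count}} compares the two on a grid of levels by an exponential martingale. It passes to all levels by bracketing, as in the classical proof of uniform laws of large numbers \cite[Section 2.4]{vdVW}.

\emph{Proposition \ref{prop:markov}} is the simple Markov property. Only finitely many spindles are wider than $h$ at level $y$. After each of them, the scaffolding comes back down to $y$ and starts afresh, so the pieces above $y$ can be cut out one at a time. The conditional law of a single piece is the mid-spindle Markov property of \cite[Lemma 4.13]{FPRW}. We derive it from the compensation formula.

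The rest comes from one coupling of two clades, \emph{Lemma \ref{lem:coupling}}, in which the initial spindles are merged when they meet, following Doeblin \cite{Lindvall}. It gives the strong Feller property for $q=1$, and hence the strong Markov property. Being monotone, it also gives continuity at level $0$ in \emph{Proposition \ref{prop:zero}}. The idea used there, of matching blocks by rank and nesting their descents, is taken from \cite[Proposition 6.9]{FPRW}.

\section{Ingredients}\label{sec:ingredients}

\subsection{The state space: a criterion for continuity}\label{sec:space}

A \emph{correspondence} between $\beta,\gamma\in\cI_\rho$ is a finite, possibly empty, list of pairs $(U_j,V_j)\in\beta\times\gamma$ that is strictly increasing in both coordinates. The distance $d_H'(\beta,\gamma)$ is the infimum over correspondences of
\begin{equation}\label{eq:dis}
 \sum_j\big||U_j|-|V_j|\big|+\max\Big\{\|\beta\|-\sum_j|U_j|,\ \|\gamma\|-\sum_j|V_j|\Big\}.
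\end{equation}
The distance $d_\rho(\beta,\gamma)$ is the infimum of the largest of the three numbers \eqref{eq:dis}, $\max_j|\sD_\beta(U_j)-\sD_\gamma(V_j)|$ and $|\sD(\beta)-\sD(\gamma)|$. In particular $d_H'\le d_\rho$.

\begin{theorem}[Theorems 2.2 and 2.3 of \cite{Metrics}]\label{thm:space}
Both $d_H'$ and $d_\rho$ are metrics on $\cI_\rho$, and they have the same Borel sets. The space $(\cI_\rho,d_\rho)$ is Lusin.
\end{theorem}

Measurability can thus be checked in $d_H'$. For example, a skewer is the $d_H'$-limit of the skewers of finite subfamilies, so the skewers below are random variables.

\begin{lemma}\label{lem:power}
If $\beta\in\cI_\rho$ and $p>\rho$, then $\sum_{U\in\beta}|U|^p<\infty$. Replacing every block length $x$ by $cx^q$ defines a Borel isomorphism $R\colon\cI_\alpha\to\cI_{\alpha/q}$.
\end{lemma}

\begin{proof}
The first claim holds because $\beta$ has $O(h^{-\rho})$ blocks longer than $h$. By this claim and Definition \ref{def:IP}, $R$ is a well-defined bijection. Applying the Lipschitz function $\min\{cx^q,mx,m\}$ to the block lengths is a $d_H'$-Lipschitz map, and these maps converge pointwise to $R$ as $m\to\infty$. So $R$ is Borel. The same argument applies to $R^{-1}$.
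\end{proof}

\begin{definition}\label{def:regular}
Let $(g_j)_{j\in J}$ be continuous functions from $[0,\infty)$ to $[0,\infty)$, indexed by a countable totally ordered set. For $I\subseteq J$ put $n_I(y,h):=\#\{j\in I\colon g_j(y)>h\}$. We call the family \emph{$\rho$-regular} if the following hold.
\begin{itemize}
\item[(R1)] For each $h>0$, only finitely many $j$ have $\sup g_j>h$.
\item[(R2)] $\sup_{y\ge0,\,h>0}h^\rho n_J(y,h)<\infty$.
\item[(R3)] The limit $D_I(y):=\Gamma(1-\rho)\lim_{h\downarrow0}h^\rho n_I(y,h)$ exists for every $y\ge0$ and every initial segment $I$ of $J$. It is continuous in $y$ when $I=J$ and when $I=\{j\colon j<k\}$ for some $k\in J$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:regular}
The skewer process of a $\rho$-regular family is a continuous path in $(\cI_\rho,d_\rho)$.
\end{lemma}

\begin{proof}
By (R2), there is a constant $C$ such that for all $y$ and $h$,
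\[
 \sum_{j\in J}\min\{g_j(y),h\}=\int_0^hn_J(y,u)\,du\le Ch^{1-\rho}.
\]
With (R1) and (R3), this shows that each skewer $\beta^y$ has finite mass and lies in $\cI_\rho$.

Fix $y$ and $h$, and let $K$ be the finite set in (R1). For $z$ near $y$, pair the blocks of $\beta^y$ and $\beta^z$ that have the same label $k$, for those $k\in K$ with $g_k(y)>0$. The labels outside $K$ contribute at most $Ch^{1-\rho}$ to \eqref{eq:dis}. As $z\to y$, the contribution of the labels in $K$ tends to zero, and so do the differences of diversities, by (R3). Hence $\limsup_{z\to y}d_\rho(\beta^y,\beta^z)\le Ch^{1-\rho}$. Let $h\downarrow0$.
\end{proof}

\subsection{Spindles: squared Bessel processes and their excursions}\label{sec:spindles}

A $\BESQ(-2\alpha)$ process solves $dZ_s=-2\alpha\,ds+2\sqrt{Z_s}\,dW_s$, for a Brownian motion $W$, until it is absorbed at $0$. It is a non-negative supermartingale, and $\lambda Z_{\cdot/\lambda}$ is again a $\BESQ(-2\alpha)$. We use two further facts.
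\begin{itemize}
\item[(B1)] If $Z_0=a$, then $a/(2\zeta(Z))$ has the gamma law with shape $1+\alpha$ and rate $1$ \cite[(13)]{GY}. In particular, $\zeta(Z)$ has a density and has mean $a/(2\alpha)$.
\item[(B2)] The Pitman--Yor excursion measure $\Lambda$ of $\BESQ(-2\alpha)$ \cite[Section 3]{PY} satisfies $\Lambda(A>h)=h^{-1-\alpha}$ and, by scaling, has the form \eqref{eq:nu} with $q=1$. It is Markovian: for $x>0$, under $\Lambda$ restricted to $\{f(x)>0\}$ and given $f|_{[0,x]}$, the process $f(x+\cdot)$ is a $\BESQ(-2\alpha)$ from $f(x)$.
\end{itemize}
The measure $\nu_{q,c}^{(-2\alpha)}$ is a constant multiple of the image of $\Lambda$ under $f\mapsto cf^q$. In \cite{FPRW} the constant is $2\alpha(1+\alpha)c^{-\alpha/q}/\Gamma(1-\alpha)$. Its value only sets the speed of the scaffolding and has no effect on IP-evolutions.

\subsection{Scaffolding: the stable process and its point measure}\label{sec:scaffolding}

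We need three properties of $\xi$.
\begin{itemize}
\item[(S1)] It is a martingale with no negative jumps, and $(T_x,\,x\ge0)$ is a version of a stable subordinator \cite[Section VII.1]{Bertoin}.
\item[(S2)] It has jointly continuous occupation densities $\ell^y(t)$, $y\in\RR$, $t\ge0$ \cite{Boylan}.
\item[(S3)] For each $r>0$, the closure of $\{\inf_{[u,r]}\xi\colon0\le u\le r\}$ is almost surely Lebesgue-null.
\end{itemize}
By time reversal at $r$ \cite[Lemma II.2]{Bertoin}, (S3) is a statement about the closed range of the running supremum of $\xi$. This is the closed range of a stable subordinator of index $\alpha$ \cite[Lemma VIII.1]{Bertoin}, and so it is null.

For $\bN$ we use the strong Markov property and the compensation formula
\begin{equation}\label{eq:comp}
 \bE\sum_tH_t(f_t)=\bE\int_0^\infty dt\int\nu(df)\,H_t(f),\qquad H\ge0\text{ predictable}.
\end{equation}
If $H$ is an indicator, $S_t=\sum_{s\le t}H_s(f_s)$ and $\widehat S_t=\int_0^t\nu(H_s)\,ds<\infty$, then the stochastic exponential of $(e^\theta-1)(S-\widehat S)$ is a non-negative local martingale. Hence
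\begin{equation}\label{eq:exp}
 \bE\exp\big(\theta S_t-(e^\theta-1)\widehat S_t\big)\le1,\qquad\theta\in\RR.
\end{equation}
Finally, by \eqref{eq:nu},
\begin{equation}\label{eq:scaling}
 \text{the image of $\nu$ under $f\mapsto\lambda^qf(\cdot/\lambda)$ is $\lambda^{1+\alpha}\nu$.}
\end{equation}
So the map $(t,f)\mapsto(\lambda^{1+\alpha}t,\lambda^qf(\cdot/\lambda))$ preserves the law of $\bN$, and by \eqref{eq:xi} it multiplies levels by $\lambda$. It takes $\bQ_a$ to $\bQ_{\lambda^qa}$. This proves the self-similarity in Theorem \ref{thm:markov}.

\section{Path-continuity on a stable scaffolding}\label{sec:cont}

\subsection{Counting large blocks at all levels}

Assume the moment condition of Theorem \ref{thm:cont}. Integrating over $z$ in \eqref{eq:nu} gives
\begin{equation}\label{eq:moments}
 \nu(A>h)=\frac{c_\nu\,\bE[A(\ff)^{(1+\alpha)/q}]}{(1+\alpha)\,h^{(1+\alpha)/q}},
 \qquad
 \int_{\{A>1\}}\zeta\,d\nu=\frac{c_\nu}{\alpha}\,\bE[A(\ff)^{\rho}],
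\end{equation}
and
\begin{equation}\label{eq:kappa}
 \int_\RR\nu(f(x)>h)\,dx=\kappa h^{-\rho},\qquad\text{where }\ \kappa:=\frac{c_\nu}{\alpha}\int_0^1\bE[\ff(u)^\rho]\,du.
\end{equation}
All these quantities are positive and finite. Let $g_s$ be the profile of $f_s$ on $\xi$, and put $n_t(y,h):=\#\{s\le t\colon g_s(y)>h\}$. Under H\"older assumptions, the next result is \cite[Theorem 1]{FPRW18}.

\begin{proposition}\label{prop:count}
Almost surely, for every $t\ge0$,
\[
 \lim_{h\downarrow0}\ \sup_{y\in\RR}\big|h^\rho n_t(y,h)-\kappa\,\ell^y(t)\big|=0 .
\]
\end{proposition}

\begin{proof}
The count $n_t(y,h)$ is monotone in $t$ and in $h$. On bounded time intervals, $\ell$ is uniformly continuous and has compact support. So it is enough to treat a fixed $t$ and the sequence $h=m^{-q}$, $m\in\mathbb N$, for which $h^\rho=m^{-\alpha}$.

Fix $\delta\in(0,1)$ and define
\[
 \phi^+(x):=\nu\Big(\sup_{|u-x|\le\delta}f(u)>1\Big),\qquad
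 S_m^+(y):=\#\Big\{s\le t\colon\sup_{|z-y|\le\delta/m}g_s(z)>m^{-q}\Big\}.
\]
Define $\phi^-$ and $S_m^-$ in the same way with $\inf$ in place of $\sup$. Then
\begin{equation}\label{eq:bracket}
 S_m^-(y)\le n_t(z,m^{-q})\le S_m^+(y)\qquad\text{whenever }|z-y|\le\delta/m .
\end{equation}
Put $\kappa_\delta^\pm:=\int\phi^\pm(x)\,dx$. The set $\{(x,f)\colon A(f)>1,\ -1\le x\le\zeta(f)+1\}$ has finite $\Leb\otimes\nu$-measure by \eqref{eq:moments}. The set $\{(x,f)\colon f(x)=1\}$ is null, because \eqref{eq:kappa} is continuous in $h$. Since $\nu$-almost every $f$ is continuous on $\RR$, dominated convergence gives $\kappa_\delta^\pm\to\kappa$ as $\delta\downarrow0$.

By \eqref{eq:scaling} and the occupation formula, the compensator of $S_m^\pm(y)$ is
\[
 \widehat S_m^\pm(y)=m^{1+\alpha}\int_0^t\phi^\pm\big(m(y-\xi(s))\big)\,ds
 =m^\alpha\int_\RR\phi^\pm(x)\,\ell^{y-x/m}(t)\,dx .
\]
Hence $m^{-\alpha}\widehat S_m^\pm(y)\to\kappa_\delta^\pm\,\ell^y(t)$ uniformly in $y$. By \eqref{eq:exp} with $\theta=\pm\delta$ and Markov's inequality, each of the bounds
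\begin{equation}\label{eq:bounds}
 \delta S_m^+(y)\le(e^\delta-1)\widehat S_m^+(y)+4\log m,\qquad
 \delta S_m^-(y)\ge(1-e^{-\delta})\widehat S_m^-(y)-4\log m
\end{equation}
fails with probability at most $m^{-4}$. The grid $(\delta/m)\mathbb Z\cap[-m,m]$ has $O(m^2)$ points. By the Borel--Cantelli lemma, almost surely \eqref{eq:bounds} holds on the whole grid for all large $m$. For large $m$, both the count and the local time vanish at levels outside $[-m,m]$. So \eqref{eq:bracket} gives
\[
 \limsup_{m\to\infty}\ \sup_{z\in\RR}\big|m^{-\alpha}n_t(z,m^{-q})-\kappa\,\ell^z(t)\big|
 \le\max_\pm\Big|\frac{e^{\pm\delta}-1}{\pm\delta}\,\kappa_\delta^\pm-\kappa\Big|\ \sup_{z\in\RR}\ell^z(t).
\]
Let $\delta\downarrow0$ along a sequence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}}\label{sec:proofcont}

By Lemma \ref{lem:regular}, it suffices to show that almost surely $(g_s,\,s\le T)$ is $\rho$-regular for every $T$. Property (R1) holds because $\nu(A>h)<\infty$. Every initial segment of the index set is of the form $\{s\le t\}$ or $\{s<t\}$, so (R3) follows from Proposition \ref{prop:count} and (S2). The proposition also bounds $h^\rho n_T(y,h)$ uniformly in $y$ and in $h\le h_0$, for some random $h_0>0$. For $h>h_0$ we have $n_T(y,h)\le n_T(y,h_0)$, and the count vanishes once $h$ exceeds the largest amplitude. This gives (R2). \qed

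\begin{remark}\label{rem:sharp}
If $\bE[A(\ff)^{(1+\alpha)/q}]=\infty$, then $\nu(A>h)=\infty$ for every $h$, by \eqref{eq:moments}. Every time interval then contains spindles of arbitrarily large amplitude. Almost surely $\xi$ is positive on some subinterval of $[0,T]$, so the total mass of the skewer is unbounded on a compact set of positive levels. The moment condition is therefore necessary for continuity.
\end{remark}

\section{Clades and the simple Markov property}\label{sec:clades}

From here until the last step of the proof of Theorem \ref{thm:markov}, we take $q=c=1$, so that $\rho=\alpha$. We write $n(\beta,h)$ for the number of blocks of $\beta$ longer than $h$.

\subsection{First properties of clades}

\begin{lemma}\label{lem:clade}
Consider a clade with law $\bQ_a$ and skewer process $(\beta^y,\,y\ge0)$.
\begin{itemize}
\item[(i)] Almost surely its profiles are $\alpha$-regular, $\beta^0=\{(0,a)\}$ and $\int_0^\infty\sD(\beta^y)\,dy>0$.
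\item[(ii)] Its scaffolding reaches $[y,\infty)$ with probability at most $a/(2\alpha y)$.
\item[(iii)] It contains a spindle of amplitude greater than $h$ with probability at most $C_ha$, where $C_h<\infty$ does not depend on $a$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The moment condition holds by (B2) and \eqref{eq:moments}. Proposition \ref{prop:count} covers all times and all real levels at once. So the argument of Section \ref{sec:proofcont} is unaffected by raising the scaffolding by $\zeta(f_0)$ and adding the one profile $f_0$. All other profiles vanish at level $0$. By the same proposition, $\sD(\beta^y)$ is a positive constant times the occupation density of $X|_{[0,T]}$, whose integral is $T>0$.

(ii) The scaffolding stopped at $T$ is a non-negative martingale with mean $a/(2\alpha)$, by (S1) and (B1). Apply the maximal inequality.

(iii) Let $p(x)$ be the probability that a descent from $x$ has no such spindle. The strong Markov property gives $p(x+x')=p(x)p(x')$. Also $p(0+)=1$, because $T_x\to0$ as $x\downarrow0$ and $\nu(A>h)<\infty$. Hence $p(x)=e^{-Cx}\ge1-Cx$ for some $C<\infty$. Now use (B1) and the maximal inequality $\bP(A(f_0)>h)\le a/h$.
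\end{proof}

\begin{corollary}\label{cor:defined}
Let $\beta\in\cI_\alpha$. Almost surely, the profiles of the evolution from $\beta$ satisfy \textup{(R1)}, and they satisfy \textup{(R3)} except possibly for continuity at $y=0$. Moreover, $\beta^0=\beta$ and $\beta^y\in\cI_\alpha$ for all $y\ge0$.
\end{corollary}

\begin{proof}
The bounds in Lemma \ref{lem:clade}(ii) and (iii) are summable over the blocks of $\beta$. So almost surely, for all $y,h>0$, only finitely many clades reach $[y,\infty)$ or contain a spindle of amplitude greater than $h$. The claims follow from Lemma \ref{lem:clade}(i) and, at level $0$, from $\beta\in\cI_\alpha$.
\end{proof}

Until path-continuity is proved, we regard $\PP_\beta$ as a law on the product space $\cI_\alpha^{[0,\infty)}$.

\subsection{A coupling, and continuity in the initial state}

\begin{lemma}\label{lem:coupling}
For $0<a\le b$, clades with laws $\bQ_a$ and $\bQ_b$ can be coupled so that their skewer processes $(\beta^y)$ and $(\gamma^y)$ have the following properties.
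\begin{itemize}
\item[(i)] $n(\beta^y,h)\le n(\gamma^y,h)$ for all $y\ge0$ and $h>0$.
\item[(ii)] For fixed $y>0$ and $a_0>0$, we have $\bP(\beta^z=\gamma^z\text{ for all }z\ge y)\to1$ as $a,b\to a_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Run $\BESQ(-2\alpha)$ processes $f$ and $f'$ from $a$ and $b$, independently until they meet and together afterwards. Then $f\le f'$. Follow $f'$ by a descent from $\zeta(f')$. The part of this descent after it first hits $\zeta(f)$ is a descent from $\zeta(f)$, and we use it to follow $f$. Every profile of the first clade other than $f$ is then a profile of the second. This gives (i).

If $f$ and $f'$ meet at a positive value before time $y$, the two descents coincide and the skewers agree at all levels $z\ge y$. Until the processes meet or $f$ drops to $a_0/2$, It\^o's formula shows that $\sqrt{f'}-\sqrt f$ is $\sqrt2$ times a Brownian motion plus a drift bounded in terms of $a_0$ and $\alpha$. It starts from $\sqrt b-\sqrt a$, which tends to $0$. So the probability of such a meeting tends to $1$.
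\end{proof}

\begin{proposition}[Strong Feller property]\label{prop:feller}
Let $y>0$. The law of $(\beta^z,\,z\ge y)$ under $\PP_\beta$ is continuous in total variation as a function of $\beta\in(\cI_\alpha,d_H')$. In particular, $\beta\mapsto\PP_\beta$ is a Borel kernel.
\end{proposition}

\begin{proof}
Let $\mu_a$ be this law for a single block of length $a$, and let $\mu_0$ be the law of the empty evolution. By Lemmas \ref{lem:coupling}(ii) and \ref{lem:clade}(ii), $a\mapsto\mu_a$ is continuous in total variation and $d_{\rm TV}(\mu_a,\mu_0)\le a/(2\alpha y)$.

Suppose that $\beta_m\to\beta$, and choose correspondences for which \eqref{eq:dis} equals $\varepsilon_m\to0$. For $U\in\beta$, let $a_m(U)$ be the length of its partner in $\beta_m$, or $0$ if it has none. Then $\sum_U\big|a_m(U)-|U|\big|\le\varepsilon_m$, and the unpaired blocks of $\beta_m$ have total length at most $\varepsilon_m$. Clades are independent and correspondences preserve order. So the distance between the laws for $\beta_m$ and $\beta$ is at most
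\[
 \frac{\varepsilon_m}{2\alpha y}+\sum_{U\in\beta}d_{\rm TV}\big(\mu_{a_m(U)},\mu_{|U|}\big).
\]
Each term tends to $0$. The terms outside a finite set $K\subseteq\beta$ add up to at most $(\varepsilon_m+2\sum_{U\notin K}|U|)/(2\alpha y)$. Hence the sum tends to $0$.
\end{proof}

\subsection{Cutting a clade at a fixed level}

Fix $y>0$ and consider a clade with scaffolding $X$. Each block $V$ of its skewer at level $y$ comes from a time $\sigma$ with $X(\sigma-)<y<X(\sigma)$. Let $\tau<T$ be the first time after $\sigma$ at which $X$ equals $y$. The \emph{subclade} $C_V$ consists of the initial spindle $(g_\sigma(y+z),\,z\ge0)$, followed by the spindles with times in $(\sigma,\tau]$, shifted back by $\sigma$. Its scaffolding is $X(\sigma+\cdot)-y$, so its profiles are the functions $g_t(y+\cdot)$, $t\in[\sigma,\tau]$. For $t\in(\sigma,\tau]$ we have $X(t-)\ge y$, so $g_t$ vanishes on $[0,y]$. In particular, different subclades occupy disjoint time intervals.

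\begin{lemma}\label{lem:cover}
Almost surely, every spindle whose profile is positive somewhere in $[y,\infty)$ belongs to a subclade.
\end{lemma}

\begin{proof}
Let $X=\zeta(f_0)+\xi$ run for all time, and put $M_r(u):=\inf_{[u,r]}X$ for $0\le u\le r$. The variable $\zeta(f_0)$ has a density and is independent of $\xi$. So by (S3), almost surely $y$ lies outside the closed range of $M_r$ for every rational $r>0$.

The time $s$ of a spindle as in the statement satisfies $X(s)>y$. Choose a rational $r>s$ with $M_r(s)>y$. The function $M_r$ is non-decreasing and right-continuous, and it avoids a neighbourhood of $y$. So there is a first time $\sigma\le s$ with $M_r(\sigma)>y$, and $X>y$ on $[\sigma,s]$. If $\sigma>0$, then $\min\{X(\sigma-),M_r(\sigma)\}=M_r(\sigma-)<y$. If $\sigma=0$, then $X(\sigma-)=0$. In both cases $X(\sigma-)<y<X(\sigma)$, and $s$ belongs to the subclade that begins at $\sigma$.
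\end{proof}

\begin{proposition}[Simple Markov property]\label{prop:markov}
Let $\beta\in\cI_\alpha$ and $y>0$. Under $\PP_\beta$ and given $(\beta^x,\,x\le y)$, the process $(\beta^{y+z},\,z\ge0)$ has law $\PP_{\beta^y}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cover}, $(\beta^{y+z},\,z\ge0)$ is the skewer process built from the subclades $(C_V,\,V\in\beta^y)$. We must show that, given $(\beta^x,\,x\le y)$, these are independent with laws $\bQ_{|V|}$. The clades of the blocks of $\beta$ are independent, and their skewers up to level $y$ determine $(\beta^x,\,x\le y)$. So we may assume that $\beta$ has a single block. It also suffices to consider the blocks $V$ longer than an arbitrary fixed $h>0$.

\emph{Step 1: cutting.} Let $\sigma_1<\dots<\sigma_K$ be the times $s\in[0,T]$ with $g_s(y)>h$; there are finitely many by (R1). For $k\le K$, put $m_k:=g_{\sigma_k}(y)$, and let $C_k$ be the subclade that begins at $\sigma_k$, with end time $\tau_k$. Put $\tau_0:=0$, $\sigma_{K+1}:=T$ and $m_{K+1}:=0$. Let $C_{K+1}$ be the empty clade, whose law we call $\bQ_0$.

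For $k\le K+1$, let $B_k=(B_k^x,\,0\le x\le y)$ be the skewer process, up to level $y$, of the spindles with times in $[\tau_{k-1},\sigma_k]$. All remaining profiles vanish on $[0,y]$. So for $x\le y$, the partition $\beta^x$ is obtained by placing $B_1^x,\dots,B_{K+1}^x$ side by side. Also, $m_k$ is a function of $B_k$: it is the length of the only block of $B_k^y$ longer than $h$, or $0$ if there is none.

\emph{Step 2: given $B_1$, the clade $C_1$ has law $\bQ_{m_1}$.} Let $F,G\ge0$ be measurable, and let $\overline G(a)$ be the mean of $G$ for a $\BESQ(-2\alpha)$ from $a$. We claim that
\begin{equation}\label{eq:mid}
 \bE\big[F(B_1)\,G(g_{\sigma_1}(y+\cdot));\,m_1>0\big]=\bE\big[F(B_1)\,\overline G(m_1);\,m_1>0\big].
\end{equation}
The contributions of $\{\sigma_1=0\}=\{f_0(y)>h\}$ agree by the Markov property of $f_0$. For the rest, put $x_t:=y-X(t-)$. Let $B(t,f)$ be the skewer process, up to level $y$, of the spindles before time $t$ followed by a spindle $f$ born at level $X(t-)$. By \eqref{eq:comp}, the contribution of $\{\sigma_1>0\}$ to the left side of \eqref{eq:mid} is
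\[
 \bE\int_0^{\sigma_1}dt\int\nu(df)\,\one\{f(x_t)>h\}\,F(B(t,f))\,G(f(x_t+\cdot)).
\]
Here $B(t,f)$ depends on $f$ only through $f|_{[0,x_t]}$. By (B2), we may therefore replace $G(f(x_t+\cdot))$ by $\overline G(f(x_t))$. Applying \eqref{eq:comp} once more gives \eqref{eq:mid}. The atoms of $\bN$ after the stopping time $\sigma_1$ form a copy of $\bN$ independent of everything up to and including that time. So the initial spindle of $C_1$ is followed by a descent as in Definition \ref{def:evolution}, which completes this step.

The same computation applies to a descent from $y$ in place of the clade. The case $\sigma_1=0$ then does not arise.

\emph{Step 3: renewal.} On $\{K\ge k\}$, the part of the clade after the stopping time $\tau_k$ is a descent from $y$, independent of the past. Hence $((B_k,C_k),\,k\le K+1)$ is distributed as an infinite sequence of independent pairs, stopped at the first $k$ with $m_k=0$. By Step 2, in each pair $C_k$ has conditional law $\bQ_{m_k}$ given $B_k$. So in the infinite sequence, given all the $B_k$, the $C_k$ are independent with laws $\bQ_{m_k}$. The stopping index and $(\beta^x,\,x\le y)$ are functions of the $B_k$, and $(m_1,\dots,m_K)$ is a function of $\beta^y$. The conditional law of $(C_1,\dots,C_K)$ given $(\beta^x,\,x\le y)$ is therefore $\bQ_{m_1}\otimes\dots\otimes\bQ_{m_K}$.
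\end{proof}

\section{IP-evolutions from arbitrary initial states}\label{sec:arbitrary}

\subsection{Continuity at level zero}

\begin{proposition}\label{prop:zero}
For every $\beta\in\cI_\alpha$, the evolution from $\beta$ almost surely satisfies
\begin{equation}\label{eq:good}
 \sup_{y\ge0,\,h>0}h^\alpha n(\beta^y,h)<\infty\qquad\text{and}\qquad\lim_{y\downarrow0}\sD(\beta^y)=\sD(\beta^0).
\end{equation}
\end{proposition}

\begin{proof}
Call $\beta$ \emph{good} if the assertion holds for $\beta$. The map $y\mapsto n(\beta^y,h)$ is lower semicontinuous, and $y\mapsto\sD(\beta^y)$ is continuous on $(0,\infty)$ by Corollary \ref{cor:defined}. So \eqref{eq:good} can be checked at rational levels, and being good depends only on the law $\PP_\beta$. Partitions with finitely many blocks are good by Lemma \ref{lem:clade}(i).

\emph{Step 1: there are good partitions of every positive diversity.} Start an evolution from a single block. By Lemma \ref{lem:clade}(i) and Fubini's theorem, there is a level $x>0$ with $\bP(\sD(\beta^x)>0)>0$. By regularity, the shifted process $(\beta^{x+y},\,y\ge0)$ satisfies \eqref{eq:good}. So by Proposition \ref{prop:markov}, almost every value of $\beta^x$ is good. In particular, some good $\gamma$ has $\sD(\gamma)>0$. By self-similarity, $\lambda\gamma$ is good for all $\lambda>0$, and $\sD(\lambda\gamma)=\lambda^\alpha\sD(\gamma)$.

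\emph{Step 2: comparison.} Let $\beta,\gamma\in\cI_\alpha$ with $\sD(\beta)<\sD(\gamma)$. Then $n(\beta,h)\le n(\gamma,h)$ for all small $h$. Hence, with finitely many exceptions, the $k$th longest block of $\beta$ is no longer than the $k$th longest block of $\gamma$. Couple the clades of each such pair by Lemma \ref{lem:coupling}, independently for different pairs, and take all other clades independent. Block counts do not depend on the order of the blocks, so
\begin{equation}\label{eq:compare}
 n(\beta^y,h)\le n(\gamma^y,h)+n(\eta^y,h)\qquad\text{for all }y\ge0,\ h>0,
\end{equation}
where $(\eta^y)$ is the evolution from the finitely many exceptional blocks of $\beta$. It follows that $\sD(\beta^y)\le\sD(\gamma^y)+\sD(\eta^y)$, and the last term tends to $0$ as $y\downarrow0$.

\emph{Step 3: conclusion.} Given $\beta$ and $\varepsilon>0$, choose a good $\gamma$ with $\sD(\gamma)=\sD(\beta)+\varepsilon$. Then \eqref{eq:compare} gives the first part of \eqref{eq:good}, as well as $\limsup_{y\downarrow0}\sD(\beta^y)\le\sD(\beta)+\varepsilon$ almost surely. If $\varepsilon<\sD(\beta)$, choose instead a good $\gamma$ with $\sD(\gamma)=\sD(\beta)-\varepsilon$ and exchange the roles of $\beta$ and $\gamma$ in Step 2. This gives $\liminf_{y\downarrow0}\sD(\beta^y)\ge\sD(\beta)-\varepsilon$ almost surely, a bound that is trivial for $\varepsilon\ge\sD(\beta)$. Let $\varepsilon\downarrow0$.
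\end{proof}

\begin{corollary}\label{cor:regular}
For every $\beta\in\cI_\alpha$, the profiles of the evolution from $\beta$ are almost surely $\alpha$-regular.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:defined} and Proposition \ref{prop:zero}, only the continuity at $0$ of $D_{\{j\colon j<k\}}$ remains to be checked. Suppose that the spindle $k$ lies in the clade of $U\in\beta$. Then this function is the sum of two terms. One comes from the clade of $U$ and is continuous by Lemma \ref{lem:clade}(i). The other is the total diversity of the evolution from $\{V\in\beta\colon V<U\}\in\cI_\alpha$. By Proposition \ref{prop:zero}, it is almost surely continuous at $0$ for each of the countably many $U$.
\end{proof}

\subsection{Strong Markov property and proof of Theorem \ref{thm:markov}}

Self-similarity was proved in Section \ref{sec:scaffolding}, and the state space is Lusin by Theorem \ref{thm:space}. Continuous paths are right-continuous and quasi-left-continuous. So for the Hunt property we need a Borel kernel $\beta\mapsto\PP_\beta$, continuous paths starting from $\beta$, and the strong Markov property in the right-continuous natural filtration $(\mathcal F^y)$.

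First let $q=c=1$. The kernel is Borel by Proposition \ref{prop:feller}. The paths start from $\beta$ and are continuous, by Corollaries \ref{cor:defined} and \ref{cor:regular} and Lemma \ref{lem:regular}. Let $Y$ be a finite $(\mathcal F^y)$-stopping time, and put $Y_m:=2^{-m}(\lfloor2^mY\rfloor+1)$. Take $E\in\mathcal F^Y$, $z>0$ and a bounded continuous function $F$ on $(\cI_\alpha,d_\alpha)$. Write $P_zF(\gamma)$ for the mean of $F(\beta^z)$ under $\PP_\gamma$. Applying Proposition \ref{prop:markov} at each possible value of $Y_m$ gives
\[
 \bE\big[F(\beta^{Y_m+z});E\big]=\bE\big[P_zF(\beta^{Y_m});E\big].
\]
The function $P_zF$ is continuous by Proposition \ref{prop:feller}. Letting $m\to\infty$ gives the same identity at $Y$, and it extends to bounded Borel $F$ by the monotone class theorem. This is the strong Markov property.

Now let $q>\alpha$ and $c>0$ be arbitrary, and let $R$ be as in Lemma \ref{lem:power}. Replacing every spindle $f$ by $cf^q$ leaves lifetimes unchanged. Up to a linear change of scaffolding time, it turns a clade of initial mass $a$ for $\nu_{1,1}^{(-2\alpha)}$ into a clade of initial mass $ca^q$ for $\nu_{q,c}^{(-2\alpha)}$. Hence the $\nu_{q,c}^{(-2\alpha)}$-IP-evolution from $\gamma\in\cI_{\alpha/q}$ is $(R(\beta^y),\,y\ge0)$, where $(\beta^y)$ is the $\nu_{1,1}^{(-2\alpha)}$-IP-evolution from $R^{-1}(\gamma)$. Since $R$ is a Borel isomorphism, the two processes have the same natural filtration, and the Borel kernel and the strong Markov property carry over. Finally, it is immediate from Definition \ref{def:regular} that $(cg_j^q)$ is $\alpha/q$-regular whenever $(g_j)$ is $\alpha$-regular. So the paths are continuous in $d_{\alpha/q}$, by Corollary \ref{cor:regular} and Lemma \ref{lem:regular}. \qed

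\begin{remark}
We pass through $R$ because the semigroup is not continuous in the initial state when $q>1$. Take $c=1$, and let $\gamma_m$ consist of $m$ blocks of length $m^{-q}$. Then $d_{\alpha/q}(\gamma_m,\emptyset)=m^{1-q}\to0$. But $R^{-1}(\gamma_m)$ has mass $1$, so by \cite[Lemma 5.8]{FPRW} some clade exceeds level $y$ with probability $1-e^{-1/(2y)}$. The first such clade ends with a descent from $y$. This descent contributes a positive diversity at level $y$, whose law does not depend on $m$. Thus \cite[Proposition 6.15]{FPRW}, in the version cited, should be restricted to $q\le1$. The proof above shows that the Hunt property is not affected.
\end{remark}

\appendix

\section{Joining the clades into one point measure}\label{app}

In \cite[Definition 4.1]{FPRW}, the clades of the blocks of $\beta$ are laid end to end in time to form a point measure $\bN_\beta$. Its scaffolding is then computed from \eqref{eq:xi}. We check that every spindle gets the same profile as in Definition \ref{def:evolution}, using the embedding from the proof of \cite[Proposition 5.3]{FPRW}.

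Let $f_U$, $U\in\beta$, be the initial spindles. By (B1) and Lemma \ref{lem:power}, the sum $L:=\sum_U\zeta(f_U)$ has finite mean $\sum_U(|U|/c)^{1/q}/(2\alpha)$. Put $a_U:=\sum_{V<U}\zeta(f_V)$ and $b_U:=a_U+\zeta(f_U)$. Take a single $\bN$ independent of the $f_U$. By the strong Markov property, its pieces on the time intervals $(T_{a_U},T_{b_U}]$ are conditionally independent descents from the heights $\zeta(f_U)$. So we may use them to build the clades.

The process $x\mapsto T_x$ increases only by jumps. Almost surely it has no jump in the independent null set $[0,L]\setminus\bigcup_U(a_U,b_U)$. Also, each jump time of $\xi$ lies in an interval that this process jumps over. Therefore $T_{a_U}=\sum_{V<U}(T_{b_V}-T_{a_V})$, and the pieces contain every atom of $\bN$ up to time $T_L$. That is,
\[
 \bN_\beta=\bN|_{[0,T_L]}+\sum_{U\in\beta}\delta_{(T_{a_U},f_U)} .
\]
The added lifetimes are summable, so they simply add jumps to $\xi$. The scaffolding of $\bN_\beta$ thus has left limit $0$ at $T_{a_U}$ and equals $\xi+b_U$ on $[T_{a_U},T_{b_U})$. This is the scaffolding of the clade of $U$, as required.

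\end{document}
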